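# One wave determines the nonlinearity, and phase shifts beyond the weakly nonlinear regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sá Barreto and Stefanov recover $\alpha$ in $\Box u+\alpha(x)|u|^2u=0$, for $n=2,3$, from plane pulses of wavelength $h\to0$ and amplitude $h^{-1/2}$ sent in all directions. We show that any single one of these measurements determines $\alpha$, in every dimension $n\ge2$, with logarithmic stability for the usual pulse shapes. One real pulse determines the whole Taylor series of a nonlinearity $F(x,u)=O(u^2)$. We also extend their phase-shift formula to all dimensions, to $\alpha$ of either sign and, under Gevrey assumptions, to amplitudes $h^{-p}$ for every $1/2\le p<1$.

## 1. Introduction

### 1.1 Previous results

Let $n\ge2$ and $\Box=\partial_t^2-\Delta$. Consider
$$\Box u+\alpha(x)|u|^2u=0,\qquad \operatorname{supp}\alpha\subset\{|x|<R\}.\tag{1}$$
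Given a unit vector $\omega$, write $x=(y,z)$ with $z=x\cdot\omega$, and put $\phi=z-t$. Let $u$ be the solution which for $t\ll0$ equals
$$u_{\rm in}=Ae^{i\phi/h}\chi(\phi),\qquad \chi\in C_0^\infty(-\delta,\delta).\tag{2}$$
For a fixed $T>R+\delta$, the measurement is $\Lambda(u_{\rm in})=u|_{t=T,\,|\phi|\le\delta}$.

The main theorem of Sá Barreto and Stefanov [1, Theorem 1.1] concerns $n=2,3$ and $A=h^{-1/2}$, under the standing assumptions $\alpha,\chi\ge0$. It states that
$$h^{1/2}e^{-i\phi/h}\Lambda(u_{\rm in})=\chi(\phi)\exp\Big(-\tfrac i2\chi(\phi)^2X\alpha\Big)+O(h),\qquad X\alpha=\int\alpha(y,z)\,dz.\tag{3}$$
Thus $\alpha$ is determined by the data for all $\omega$, as $h\to0$. For real waves, [1] solves only the linearized problem.

The other uniqueness results that I know for such nonlinearities also use infinitely many waves.

- Higher order linearization, introduced by Kurylev, Lassas and Uhlmann [3], uses families of small inputs. It gives Hölder stability [4] and recovers Taylor coefficients on Lorentzian manifolds [5].
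- Sá Barreto and Stefanov [2] recover odd nonlinearities, and the top coefficient of polynomial ones. They use amplitude $O(1)$, all directions, and $h\to0$.
- Romanov [6] and Romanov and Bugueva [7] use data near the fronts of plane waves from all directions.
- El Maddah, Lassas, Liimatainen, Pohjola and Tyni [8] need only one direction for the Kerr–Helmholtz equation. They use an interval of frequencies and all small amplitudes.

Single-measurement results exist for other equations, with a specially constructed source [9] or a random input [10]. For a linear potential, two plane waves suffice [11], while the case of one is described in [8] as largely open.

Later uses of geometric optics in nonlinear inverse problems, such as [12, 13], remain weakly nonlinear. I know of no version of (3) for $A\gg h^{-1/2}$.

### 1.2 One wave suffices

Call $f\in C^\infty(\mathbb R;\mathbb C)$ a *pulse* if $f=0$ on $(-\infty,0]$ and $0\in\operatorname{supp}f$. Fix $\omega$ and $T>R$, and consider
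$$\Box u+F(x,u)=0,\qquad u=f(t-z)\ \text{ for }t<-R,\tag{4}$$
where $F=0$ for $|x|\ge R$. After a time translation, every nonzero wave (2) is of this form, and so is its real part if it is nonzero.

Let $\Omega_\epsilon=\{t\le T,\ t-z<\epsilon\}$. This set contains the backward light cone of each of its points. Write $\Box^{-1}$ for the forward solution operator. A *solution near the front* is a function $u$ on some $\Omega_{\epsilon_0}$, $\epsilon_0>0$, which is bounded for $|x|\le R$, equals $f(t-z)$ for $t<-R$, and satisfies
$$u=f(t-z)-\Box^{-1}F(x,u).$$
No smallness is needed for existence. A smooth solution near the front exists whenever $F$ is smooth and $F(x,0)=0$. For (1) with $\alpha\in L^\infty$, a solution exists when $n=2,3$. Both facts are checked in §2.

**Theorem 1.** *Let $n\ge2$, and fix one direction $\omega$ and one arbitrary pulse $f$. Let $u_1,u_2$ be solutions near the front for $F_1,F_2$.*

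*(a) Let $F_j=\alpha_j(x)|u|^2u$ with $\alpha_j\in L^\infty(\mathbb R^n;\mathbb C)$. Let $Y\subset\mathbb R^{n-1}$ be a connected open set containing a point with $|y|>R$. If $u_1(T,\cdot)=u_2(T,\cdot)$ near $Y\times\{T\}$, then $\alpha_1=\alpha_2$ a.e. on $Y\times\mathbb R$.*

*(b) Let $f$, $F_j$ and $u_j$ be real and smooth, with $F_j(x,0)=\partial_uF_j(x,0)=0$. If $u_1(T,\cdot)=u_2(T,\cdot)$ near $\{z=T\}$, then $\partial_u^kF_1(x,0)=\partial_u^kF_2(x,0)$ for all $k$ and $x$. In particular, $F_1=F_2$ if both are analytic in $u$.*

Taking $Y=\mathbb R^{n-1}$, we see that **$\Lambda(u_{\rm in})$ for one $\omega$, one $h$ and one $A$ determines $\alpha$**. The same holds for real waves, without linearization.

**Theorem 2.** *In case (a), suppose that $f(\tau)=e^{-c_0\tau^{-\gamma}}f_0(\tau)$ for small $\tau>0$, where $c_0,\gamma>0$ and $f_0$ is continuous with $f_0(0)\ne0$. Let $\ell>0$. Assume $\|\alpha_j\|_{L^\infty}+\|\alpha_j\|_{H^\ell}\le M$, and $|u_j|\le M$ on $\Omega_{\epsilon_0}\cap\{|x|\le R\}$. If*
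$$\|(u_1-u_2)(T,\cdot)\|_{L^2(T-\epsilon_0<z<T)}\le\eta$$
*with $0<\eta\le\eta_0$, then*
$$\|\alpha_1-\alpha_2\|_{L^2}\le C\Big(\frac{\log|\log\eta|}{|\log\eta|}\Big)^{\ell}.$$
*The constants $C,\eta_0>0$ depend only on $n,R,T,f,\epsilon_0,M,\ell$.*

This covers (2) with the standard bump function as envelope.

### 1.3 Larger amplitudes

For $s>1$, let $G_0^s$ be the class of $g\in C_0^\infty$ satisfying $|\partial^\gamma g|\le C^{|\gamma|+1}|\gamma|!^{\,s}$ for some $C$ and all $\gamma$. Put
$$\lambda=hA^2,\qquad \mu=h^2A^2.$$
The weakly nonlinear regime is $\lambda\sim1$. The fully nonlinear regime is $\mu\sim1$, that is, $A\sim h^{-1}$.

**Theorem 3.** *Let $n\ge2$ and let $\alpha$ be real, of arbitrary sign. Assume one of the following.*

*(I) $\alpha\in C_0^\infty$, $\chi\in G_0^s$ with $s<2$, and $h^{-1/2}\le A\le Mh^{-1/2}|\log h|^{1/2}$ for an arbitrary fixed $M$.*

*(II) For some $p\in(\frac12,1)$: $\alpha\in G_0^\sigma$ with $\sigma<\frac p{2p-1}$, $\chi\in G_0^s$ with $s<\frac1p$, and $h^{-1/2}\le A\le h^{-p}$.*

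*Then for small $h$ the problem (1), (2) has a unique smooth solution on $t\le T$. There is a smooth real function $\psi$, depending on $h,A,\omega$ and vanishing for $|y|\ge R$, such that*
$$u=Ae^{i\phi/h+i\lambda\psi}\big(\chi(\phi)+O(\mu)\big),\qquad \psi=-\tfrac12|\chi(\phi)|^2\int_{-\infty}^z\alpha(y,z')\,dz'+O(\mu),\tag{5}$$
*uniformly in $t\le T$, $x$, $\omega$ and $A$. In particular,*
$$A^{-1}e^{-i\phi/h}\Lambda(u_{\rm in})=\chi(\phi)\exp\Big(-\tfrac i2hA^2|\chi(\phi)|^2X\alpha\Big)+O(h^3A^4).\tag{6}$$

At $A=h^{-1/2}$, formula (6) is (3). Its error tends to zero for $A\ll h^{-3/4}$. The errors in (5) tend to zero throughout both ranges.

**Corollary 4.** *In Theorem 3 let $\chi(0)=1$, and fix $0\le\eta<1$. Let $d(y)$ be any continuous function with $|d(y)-A^{-1}u(T,y,T)|\le\eta$. For small $h$, $d$ has a unique continuous argument $\vartheta$ with $|\vartheta|<\pi/2$ for $|y|\ge R$, and*
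$$\big\|X\alpha+2\vartheta/\lambda\big\|_{L^\infty}\le C\mu+\pi\eta/\lambda .$$

So when $\lambda\to\infty$, $X\alpha$ is recovered exactly in the limit, even if the noise is a fixed fraction of the signal. This is impossible at $A=h^{-1/2}$: by (6), $\alpha$ and $(1+c\eta)\alpha$ then give normalized data within $\eta$ of each other, for a small $c>0$ and all small $h$.

**Scope.** Theorem 1 does not allow an unknown linear term. Theorem 3 does not reach $p=1$, and I do not claim that its Gevrey exponents are optimal. It asks more of the envelope $\chi$ than [1] does. The envelope is chosen by the experimenter, however, and in case (I) any smooth envelope is allowed after an $O(h)$ smoothing (Remark 8).

The remainder in [1, §3.3] is estimated by a stability theorem whose constant depends on the energy of the wave, which grows as $h\to0$. The proofs below use neither that estimate nor (3).

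## 2. Proof of Theorem 1

A smooth pulse vanishes to infinite order at its front. Its own size there will serve as the small parameter that higher order linearization [3] obtains from a family of inputs.

*Existence.* Take $\zeta\in C_0^\infty$ equal to $1$ on $[0,1]$. Replacing $f$ by $f(\tau)\zeta(\tau/\epsilon_0)$ does not change the problem in $\Omega_{\epsilon_0}$. The new profile tends to $0$ in every $C^k$ as $\epsilon_0\to0$. For smooth $F$ with $F(x,0)=0$, standard small-data theory therefore gives a smooth solution up to time $T$. For $\alpha\in L^\infty$ and $n=2,3$, use a contraction in $L^\infty$, on which $\Box^{-1}$ is bounded over finite time intervals.

From now on $\epsilon_0<T-R$. Put
$$S_\epsilon=\Omega_\epsilon\cap\{|x|\le R,\ t\ge-R\}.$$
For a pulse $g$, put $g^*(\epsilon)=\sup_{\tau\le\epsilon}|g(\tau)|$. This is positive for $\epsilon>0$ and tends to $0$ with $\epsilon$.

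**Lemma 5.** *Let $0\le\epsilon\le\epsilon_0$, and let $w=\Box^{-1}\mathcal F$ in $\Omega_\epsilon$, where $\mathcal F\in L^2$ vanishes outside $S_\epsilon$. If $|\mathcal F|\le C|w|+c$ on $S_\epsilon$, then $\|w\|_{L^2(S_\epsilon)}\le C'c$, where $C'$ depends only on $C,n,R,T$.*

*Proof.* Let $a(t)=\|(w1_{S_\epsilon})(t)\|_{L^2}$. Duhamel's formula gives $a(t)\le\int_{-R}^t(t-t')\big(Ca(t')+C_Rc\big)\,dt'$. Apply Gronwall's inequality. ∎

With $\epsilon=c=0$, this shows that $u_j=0$ for $t<z$.

**Lemma 6.** *Let $g$ be a pulse, let $\beta\in L^\infty$ be supported in $|x|\le R$, and let $Y$ be as in Theorem 1. Suppose that*
$$w=\Box^{-1}\big(\beta(x)g(t-z)+\mathcal R\big)\quad\text{in }\Omega_{\epsilon_0}.$$
*Suppose that $\mathcal R\in L^2$ vanishes outside $S_{\epsilon_0}$ and that, for some $\kappa>0$,*
$$\|\mathcal R\|_{L^1(S_\epsilon)}\le Cg^*(\epsilon)^{1+\kappa},\qquad 0\le\epsilon\le\epsilon_0 .$$
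*If $w(T,\cdot)=0$ near $Y\times\{T\}$, then $\beta=0$ a.e. on $Y\times\mathbb R$.*

*Proof.* For $\varphi\in C_0^\infty(Y)$ and $q\ge0$, let $\Phi(\cdot,q)=J_0(\sqrt q\,|D_y|)\varphi$, where $J_0$ is the Bessel function. All derivatives of $q\mapsto J_0(\sqrt q)$ are bounded on $[0,\infty)$. Hence $\Phi$ is bounded and smooth, and for each $k$
$$\Phi(y,q)=\sum_{l\le k}\frac{q^l\Delta^l\varphi(y)}{4^l\,l!^2}+q^{k+1}\Phi_k(y,q)\tag{7}$$
with $\Phi_k$ smooth for $q\ge0$.

The forward fundamental solution of $\partial_t^2-\partial_z^2+|\xi|^2$ is $\frac12J_0(|\xi|\sqrt{t^2-z^2})1_{t>|z|}$. Take the Fourier transform in $y$, and parametrize source points by $x$ and $r=t-z$. For $0<\tau<\epsilon_0$ this gives
$$2\int w(T,y,T-\tau)\varphi(y)\,dy=\int_0^\tau K(\tau,r)g(r)\,dr+O\big(g^*(\tau)^{1+\kappa}\big),\tag{8}$$
where
$$K(\tau,r)=\int\beta(y,z)\,\Phi\big(y,(\tau-r)(2T-2z-\tau-r)\big)\,dy\,dz.$$
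The left side of (8) vanishes for small $\tau$.

We show by induction that each moment $M_k(y)=\int z^k\beta(y,z)\,dz$ vanishes on $Y$. Let $k\ge0$, and suppose that all moments of order less than $k$ vanish there. By (7),
$$K(\tau,r)=c\,\frac{(\tau-r)^k}{k!}+(\tau-r)^{k+1}K_1(\tau,r),\qquad c=\frac{(-1/2)^k}{k!}\int M_k\,\Delta^k\varphi\,dy,$$
with $K_1$ smooth on $0\le r\le\tau\le\epsilon_0$.

Let $P$ be the function with $P^{(k+1)}=g$ and $P=0$ on $(-\infty,0]$. The first term of $K$ contributes $cP(\tau)$ to (8). In the second term, integrate by parts $k+1$ times in $r$. All boundary terms vanish, so for small $\tau$
$$|c|\,|P(\tau)|\le C\tau P^*(\tau)+Cg^*(\tau)^{1+\kappa}.$$

Suppose $c\ne0$. Taking suprema gives $P^*(\epsilon)\le Cg^*(\epsilon)^{1+\kappa}$ for small $\epsilon$. For $N>k+1$, the Landau–Kolmogorov inequality on the half-line $(-\infty,\epsilon]$ gives
$$g^*(\epsilon)\le C_N\,P^*(\epsilon)^{1-\frac{k+1}N}\Big(\sup_{\tau\le\epsilon_0}|P^{(N)}|\Big)^{\frac{k+1}N}\le C_N'\,g^*(\epsilon)^{(1+\kappa)(1-\frac{k+1}N)}.$$
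For large $N$ the last exponent exceeds $1$. This contradicts $0<g^*(\epsilon)\to0$.

Thus $c=0$ for every $\varphi$, that is, $\Delta^kM_k=0$ in $Y$. If $k=0$, this is the claim. If $k\ge1$, then $M_k$ is polyharmonic, hence real analytic, in $Y$. It vanishes on the nonempty open set $Y\cap\{|y|>R\}$, so it vanishes on $Y$.

For almost every $y\in Y$, all moments of the compactly supported function $\beta(y,\cdot)$ now vanish. The Weierstrass approximation theorem finishes the proof. ∎

*Proof of Theorem 1(a).* Put $w_j=u_j-f(t-z)$, and write $f^*=f^*(\epsilon)$. Since $w_j$ is bounded on $S_{\epsilon_0}$, we have $|\Box w_j|\le C|w_j|+C(f^*)^3$ on $S_\epsilon$. Lemma 5 gives $\|w_j\|_{L^2(S_\epsilon)}\le C(f^*)^3$.

Let $g=|f|^2f$, which is a pulse with $g^*=(f^*)^3$. On $S_\epsilon$,
$$\big||u_j|^2u_j-g(t-z)\big|\le C\big((f^*)^2|w_j|+|w_j|^2\big).$$
Hence, with $\beta=\alpha_1-\alpha_2$,
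$$\Box(u_2-u_1)=\beta(x)g(t-z)+\mathcal R,\qquad \|\mathcal R\|_{L^1(S_\epsilon)}\le Cf^*(\epsilon)^5.\tag{9}$$
Apply Lemma 6 with $\kappa=2/3$. ∎

*Proof of Theorem 1(b).* Now Lemma 5 gives $\|w_j\|_{L^2(S_\epsilon)}\le C(f^*)^2$. The sets $\{|x|<R,\ \epsilon-1<t-z<\epsilon\}$ are translates of one Lipschitz domain. On it, $\|w\|_{L^\infty}\le C\|w\|_{L^2}^{3/4}\|w\|_{H^N}^{1/4}$ for large $N$. Since $w_j$ is smooth, after decreasing $\epsilon_0$ we obtain
$$|w_j|\le C(f^*)^{3/2},\qquad |u_j|\le Cf^*\qquad\text{on }S_\epsilon.$$

Suppose the Taylor series differ. Let $k\ge2$ be the first order for which $\beta=\partial_u^k(F_1-F_2)(\cdot,0)/k!$ is not identically zero. On $S_\epsilon$, the difference $w=u_2-u_1$ satisfies
$$\begin{aligned}\Box w&=\big[F_1(x,u_1)-F_1(x,u_2)\big]+(F_1-F_2)(x,u_2)\\&=O(f^*|w|)+\beta(x)f(t-z)^k+O\big((f^*)^{k+1/2}\big).\end{aligned}$$
Lemma 5 gives $\|w\|_{L^2(S_\epsilon)}\le C(f^*)^k$. So Lemma 6 applies with $g=f^k$, $\kappa=1/(2k)$ and $Y=\mathbb R^{n-1}$. It gives $\beta=0$, a contradiction. ∎

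## 3. Proof of Theorem 2

Decrease $\epsilon_0$ so that on $[0,\epsilon_0]$ the function $|f_0|^2f_0$ stays within $\frac12|f_0(0)|^3$ of its value at $0$. The constant in (9) is uniform under the hypotheses.

Let $\mathcal F$ be the right side of (9), extended by zero outside $S_{\epsilon_0}$, and let $w=\Box^{-1}\mathcal F$. Then $w(T,\cdot)$ is bounded in $L^2$ and supported in a fixed bounded subset of $\{z\le T\}$. It equals $(u_2-u_1)(T,\cdot)$ for $z>T-\epsilon_0$.

**Step 1: the Fourier–Laplace transform of $\beta$.** For $\xi\in\mathbb R^{n-1}$ and large $\nu$, put
$$\theta=\sqrt{\nu^2+|\xi|^2}-\nu,\qquad v=2e^{-i\xi\cdot y+(\nu+\theta)(z-T)}\sinh\big(\nu(T-t)\big).$$
Then $\Box v=0$ and $v(T,\cdot)=0$. Green's formula gives
$$\Big|\iint\mathcal Fv\Big|=2\nu\Big|\int w(T,x)e^{-i\xi\cdot y+(\nu+\theta)(z-T)}dx\Big|\le C\nu(\eta+e^{-\nu\epsilon_0}).$$
On $S_{\epsilon_0}$ we have $v=e^{-i\xi\cdot y+\theta(z-T)}e^{-\nu(t-z)}+O(e^{-\nu\epsilon_0})$. Define
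$$B(\xi,\theta)=\int\beta(x)\,e^{-i\xi\cdot y+\theta(z-T)}dx.$$
Estimating the contribution of $\mathcal R$ by (9) and an integration by parts in $t-z$, we get
$$|B(\xi,\theta)|\,\Big|\int_0^{\epsilon_0}g(\tau)e^{-\nu\tau}d\tau\Big|\le C\nu\Big(\eta+e^{-\nu\epsilon_0}+\sup_{\tau>0}e^{-5c_0\tau^{-\gamma}-\nu\tau}\Big).$$

Let $a=\gamma/(1+\gamma)<1$. By scaling, $\min_\tau(kc_0\tau^{-\gamma}+\nu\tau)=c_k\nu^a$ for $k=3,5$, with $c_3<c_5$. By the choice of $\epsilon_0$, the integral on the left has modulus at least $c\int_0^{\epsilon_0}e^{-3c_0\tau^{-\gamma}-\nu\tau}d\tau$. Restricting to the interval of length $1/\nu$ to the right of the minimizer bounds this below by $c\nu^{-1}e^{-c_3\nu^a}$. Hence
$$|B(\xi,\theta)|\le C\nu^2e^{c_3\nu^a}\big(\eta+e^{-c_5\nu^a}\big).$$
Put $\Gamma=|\log\eta|$, and define $\nu_0$ by $c_5\nu_0^a=\Gamma$. Then
$$|B(\xi,\theta)|\le Ce^{-c\Gamma}\qquad\text{for }\nu_0/2\le\nu\le\nu_0.\tag{10}$$

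**Step 2: analytic continuation.** Let $\rho=c'\Gamma/\log\Gamma$ with $c'$ small, and let $\Gamma^{-2\ell-1}\le|\xi|\le\rho$. We have $|\partial_\nu\theta|\ge|\xi|^2/(2\nu^2+2|\xi|^2)$. So the values of $\theta$ in (10) fill a subinterval of $[0,\rho]$ of length at least $\Gamma^{-C}$.

Interpolate $B(\xi,\cdot)$ at $k=\lceil15T\rho\rceil$ equally spaced points of this interval. By Lagrange's formula, on the complex disc $|\theta|\le\rho$ the interpolating polynomial is bounded by $Ce^{-c\Gamma}\Gamma^{C'k}$. This is at most $Ce^{-c\Gamma/2}$ if $c'$ is small.

The function $B(\xi,\cdot)$ is entire and bounded by $Ce^{2T|\theta|}$. Hermite's remainder formula on the circle of radius $7\rho$ bounds the interpolation error on the same disc by $Ce^{14T\rho}3^{-k}\le Ce^{-T\rho}$. Taking $\theta=-i\zeta$ gives
$$|\hat\beta(\xi,\zeta)|\le Ce^{-T\rho}\qquad\text{for }\Gamma^{-2\ell-1}\le|\xi|\le\rho,\quad|\zeta|\le\rho.$$

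The region $|\xi|<\Gamma^{-2\ell-1}$, $|\zeta|\le\rho$ has volume $O(\Gamma^{-2\ell})$, and $\hat\beta$ is bounded. The region $|(\xi,\zeta)|>\rho$ contributes $O(\rho^{-2\ell})$ to $\|\hat\beta\|_{L^2}^2$, by the $H^\ell$ bound. Thus $\|\beta\|_{L^2}\le C\rho^{-\ell}$. ∎

## 4. Proof of Theorem 3

We use Grenier's ansatz [14] of a complex amplitude with a parameter-dependent phase. The idea of beating exponential error growth by an exponentially accurate approximation comes from analytic WKB theory [15, 16].

There is an additional difficulty here. The direct energy estimate for (1) allows errors to grow like $e^{CA}$, which exceeds every power of $1/h$ already at $A=h^{-1/2}$. We reduce this growth to $e^{C\lambda}$ by commuting the equation with a number $J\gg A$ of modulated time derivatives. Since $\alpha$ does not depend on $t$, this step costs Gevrey regularity of $\chi$ only.

All hypotheses are uniform under rotation, so we may take $\omega=e_n$. We work on $|t|\le T$.

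### 4.1 Norms in time

In case (I), choose $p\in(\frac12,\frac1s)$. Then $A\le h^{-p}$ for small $h$ in both cases. Fix $q\in(p,1/s)$ and $\kappa\in(q(s-1),1-q)$, and put $J=\lceil h^{-q}\rceil$ and $\varrho=h^\kappa$. As $h\to0$,
$$A/J\to0,\qquad hJ/\varrho\to0,\qquad \varrho J^{s-1}\to0.\tag{11}$$
Also $1\le\lambda\le A$ and $h\le\mu\to0$.

With $\partial=\partial_{t,x}$, define
$$[g]_k(t)=\max_{|\gamma|=k}\sum_{j=0}^J\frac{\varrho^j}{j!}\|\partial_t^j\partial^\gamma g(t)\|_{L^\infty}.$$
Leibniz's rule gives $[fg]_k\le\sum_i\binom ki[f]_i[g]_{k-i}$. Only the term $j=0$ contributes to $[\alpha]_k$.

Let $b_0=\chi(\phi)$. By $(j+k)!\le2^{j+k}j!\,k!$ and (11), for small $h$ and all $k$,
$$[b_0]_k\le C^{k+1}k!^s\sum_{j\le J}(C\varrho J^{s-1})^j\le2C^{k+1}k!^s.\tag{12}$$

### 4.2 The approximate solution

Let $L=\partial_t+\partial_z$ and $\langle v,v'\rangle=v_0v_0'-\sum_{i\ge1}v_iv_i'$. For real $\psi$ and $\tilde u=Ae^{i\phi/h+i\lambda\psi}b$, direct calculation gives
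$$\Box\tilde u+\alpha|\tilde u|^2\tilde u=\frac Ah\,e^{i\phi/h+i\lambda\psi}(\lambda bE_1-iE_2),\tag{13}$$
where
$$E_1=2L\psi+\alpha|b|^2-\mu\langle\partial\psi,\partial\psi\rangle,\qquad E_2=2Lb-\mu\big(2\langle\partial\psi,\partial b\rangle+b\Box\psi\big)+ih\Box b.$$

Let $\Sigma=\{|y|\le R,\ z\ge-R,\ |\phi|\le\delta\}$. The set $\Sigma\cap\{t\le T\}$ is compact and lies in $\{t>-T\}$. On functions supported in $\Sigma$, define
$$Ig(t,y,z)=\int_0^\infty g(t-t',y,z-t')\,dt'.$$
This operator preserves support in $\Sigma$ and commutes with $\partial$. It satisfies $LIg=g$ and $[Ig]_k(t)\le\int_{-T}^t[g]_k(t')\,dt'$.

Start with $b_0$ and $\psi_0=0$, and iterate:
$$\begin{aligned}\psi_{m+1}&=\tfrac12I\big(\mu\langle\partial\psi_m,\partial\psi_m\rangle-\alpha|b_m|^2\big),\\ b_{m+1}&=b_0+\tfrac12I\big(2\mu\langle\partial\psi_m,\partial b_m\rangle+\mu b_m\Box\psi_m-ih\Box b_m\big).\end{aligned}\tag{14}$$
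Note that $Lb_0=\Box b_0=0$. Each $\psi_m$ is real, and $\psi_m$ and $b_m-b_0$ are supported in $\Sigma$. Moreover $b_1=b_0$, and $\psi_1$ is the main term of $\psi$ in (5). By induction, using (12) and $h\le\mu$,
$$[b_m-b_0]_k+[\psi_m-\psi_1]_k\le C_{m,k}\,\mu\qquad(m\ge1).\tag{15}$$

**Proposition 7.** *For every $K>0$ and all sufficiently small $h$, there is an index $m_*$ such that $(b,\psi)=(b_{m_*},\psi_{m_*})$ satisfies*
$$[b-b_0]_k+[\psi-\psi_1]_k\le C_K\,\mu\qquad(k\le n+2),\tag{16}$$
$$[E_1]_k+[E_2]_k\le h^Ke^{-K\lambda}\qquad(k\le n).\tag{17}$$

*Proof.* We use a finite-order version of the shrinking-radius proof of the Cauchy–Kovalevskaya theorem. For $0<r\le1$, put $r(t)=re^{-(t+T)}$ and
$$\|g\|_k=\sup_{|t|\le T}\ \max_{l\le k}\ \frac{(l+1)^2r(t)^l}{l!}[g]_l(t).$$
With $C$ depending only on $T$,
$$\begin{gathered}\|fg\|_k\le C\|f\|_k\|g\|_k,\qquad \|\partial g\|_k\le\frac{C(k+1)}r\|g\|_{k+1},\\ \|I(f\partial g)\|_k\le\frac Cr\|f\|_k\|g\|_{k+1}.\end{gathered}\tag{18}$$
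The first bound follows from $\sum_{i\le l}(i+1)^{-2}(l-i+1)^{-2}\le C(l+1)^{-2}$. The second is immediate from the definition. For the third, the same sum gives
$$[f\partial g]_l(t)\le C\,\frac{l!\,(l+1)}{(l+1)^2\,r(t)^{l+1}}\,\|f\|_k\|g\|_{k+1},$$
and $(l+1)\int_{-T}^tr(t')^{-l-1}dt'\le r(t)^{-l-1}$.

Set $v_m=\sqrt\mu\,\partial\psi_m$, $Z_m=(b_m,v_m)$ and $H(Z)=\langle v,v\rangle-\alpha|b|^2$. Then $\psi_{m+1}=\frac12IH(Z_m)$, and (14) becomes
$$\begin{aligned}v_{m+1}&=\tfrac12\sqrt\mu\;I\partial H(Z_m),\\ b_{m+1}&=b_0+\tfrac12\sqrt\mu\;I\big(2\langle v_m,\partial b_m\rangle+b_m\langle\partial,v_m\rangle\big)-\tfrac{ih}2I\Box b_m.\end{aligned}$$

Suppose $\|\alpha\|_N,\|b_0\|_N\le B$, with $B\ge1$. For a sufficiently large $C_B$, depending only on $B,n,T$, put
$$\varepsilon=C_B\Big(\frac{\sqrt\mu}r+\frac{hN}{r^2}\Big).$$
By (18), $\|Z_1-Z_0\|_{N-2}\le\varepsilon$. Also by (18),
$$\|Z_{m+1}-Z_m\|_{k-2}\le\varepsilon\|Z_m-Z_{m-1}\|_k$$
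whenever $2\le k\le N$ and $\|Z_m\|_k,\|Z_{m-1}\|_k\le2B$. If $\varepsilon\le\frac12$, induction gives
$$\|Z_m-Z_{m-1}\|_{N-2m}\le\varepsilon^m,\qquad \|Z_m\|_{N-2m}\le2B\qquad(2\le 2m\le N).$$
The condition $\varepsilon\le\frac12$ also forces $r\ge h$.

Take $N=2m_*+n+4$. The residuals of $(b_{m_*},\psi_{m_*})$ are
$$E_1=H(Z_{m_*-1})-H(Z_{m_*}),\qquad E_2=2L(b_{m_*}-b_{m_*+1}).$$
Consequently, with constants depending only on $B,n,T$,
$$[E_1]_k+[E_2]_k\le Ch^{-n-2}\varepsilon^{m_*}\qquad(k\le n),\tag{19}$$
$$[b_{m_*}-b_m]_k+[\psi_{m_*}-\psi_m]_k\le Ch^{-n-2}\varepsilon^m\qquad(k\le n+2,\ 1\le m\le m_*).\tag{20}$$

*Case (I).* Take $r=1$ and $m_*$ independent of $h$. By (12), $B$ can be chosen independent of $h$, so $\varepsilon\le h^{1/3}$ for small $h$. Since $e^{-K\lambda}\ge h^{KM^2}$, (19) gives (17) when $m_*$ is large. The bound (16) is (15).

*Case (II).* Since $s<1/p<p/(2p-1)$, we may assume $\sigma\ge s$. Take
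$$m_*=\lceil h^{1-2p}\rceil\ge\lambda,\qquad r=cN^{1-\sigma}.$$
For $l\le N$ we have $l!^{\sigma-1}\le N^{l(\sigma-1)}$. So for small $c$, (12) and the Gevrey bounds on $\alpha$ give a $B$ independent of $h$. Furthermore,
$$\frac\mu{r^2}=\frac{h\lambda}{r^2}\le\frac{hN}{r^2}\le Ch^{1-(2p-1)(2\sigma-1)}.$$
The exponent is positive exactly when $\sigma<p/(2p-1)$. Thus $\varepsilon\le h^{c_1}$ for some $c_1>0$.

Since $m_*\ge\lambda$ and $m_*\to\infty$, (19) gives (17) for small $h$. For (16), fix $m$ with $c_1m\ge n+3$, and combine (20) with (15). ∎

### 4.3 The exact solution

Take $b,\psi$ from Proposition 7, and put $U=e^{i\phi/h}b$. We seek
$$u=Ae^{i\lambda\psi}(U+w),\qquad w=0\text{ near }t=-T.$$
By (13), equation (1) is equivalent to
$$-\Box w=2i\lambda\langle\partial\psi,\partial w\rangle+Vw+A^2\alpha\big(|U+w|^2(U+w)-|U|^2U\big)+\mathcal R,\tag{21}$$
where
$$V=i\lambda\Box\psi-\lambda^2\langle\partial\psi,\partial\psi\rangle,\qquad \mathcal R=h^{-1}e^{i\phi/h}(\lambda bE_1-iE_2).$$
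Standard local theory gives a unique smooth solution $w$, compactly supported in $x$. It continues as long as $(w,w_t)$ stays bounded in $H^{n+1}\times H^n$.

Let $D=\partial_t+i/h$. It commutes with $\Box$ and $\partial$, and $D^j(e^{i\phi/h}g)=e^{i\phi/h}\partial_t^jg$. It obeys the product rules
$$\begin{aligned}D(gw)&=g_tw+gDw,\\ D(w_1w_2\bar w_3)&=(Dw_1)w_2\bar w_3+w_1(Dw_2)\bar w_3+w_1w_2\overline{Dw_3}.\end{aligned}\tag{22}$$

Use the semiclassical norm $|w|_h^2=\sum_{|\gamma|\le n}\|(h\partial_x)^\gamma w\|_{L^2}^2$. By scaling,
$$\|w\|_{L^\infty}\le Ch^{-n/2}|w|_h,\qquad |w_1w_2|_h\le Ch^{-n/2}|w_1|_h|w_2|_h.$$
Multiplication by $e^{\pm i\phi/h}$ is bounded in this norm, uniformly in $h$.

With $\varrho(t)=\varrho e^{-(t+T)}$ and $|\partial w|_h^2=|w_t|_h^2+|\nabla w|_h^2$, define
$$a_j=\frac{\varrho(t)^j}{j!}|D^jw|_h,\qquad e_j=\frac{\varrho(t)^j}{j!}|\partial D^jw|_h,$$
$$\mathcal N=\sum_{j=0}^Ja_j,\qquad \mathcal E=\sum_{j=0}^Je_j+Aa_J.$$

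**Gaining a factor $h$.** We have $(i/h)D^jw=D^{j+1}w-\partial_tD^jw$. By (11), for $j<J$ and small $h$,
$$a_j\le he_j+\frac{h(j+1)}{\varrho(t)}a_{j+1}\le he_j+\tfrac12a_{j+1}.$$
Summing over $j<J$ gives
$$\mathcal N\le2h\mathcal E+2a_J\le4\mathcal E.\tag{23}$$

**The right side of (21).** By (16), for small $h$ the quantities $[b]_k$ and $[\psi]_k$, $k\le n+2$, are bounded independently of $h$ and $K$. Using (22), $\varrho(t)\le\varrho$, $\lambda\le A$ and (17), we get
$$\mathcal S:=\sum_{j\le J}\frac{\varrho(t)^j}{j!}|D^j\Box w|_h\le C\lambda\mathcal E+CA^2\mathcal N\big(1+h^{-n/2}\mathcal N\big)^2+Ch^{K-2}e^{-K\lambda}.$$
As long as $\mathcal E\le h^{n/2}$, (23) and $hA^2=\lambda$ therefore give
$$\mathcal S\le C_*\lambda\mathcal E+C_*A^2a_J+Ch^{K-2}e^{-K\lambda},$$
with $C_*$ independent of $h$ and $K$.

**The energy estimate.** Since $\varrho'(t)=-\varrho(t)$, the energy inequality for $\Box$ gives, for almost every $t$,
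$$e_j'\le-je_j+\frac{\varrho(t)^j}{j!}|D^j\Box w|_h .$$
Also $a_J'\le-Ja_J+e_J$. Therefore
$$\mathcal E'\le C_*\lambda\mathcal E+(A-J)e_J+A(C_*A-J)a_J+Ch^{K-2}e^{-K\lambda}.$$
The two middle terms are nonpositive for small $h$, because $A/J\to0$.

Fix $K\ge\max(2TC_*,\,n+3)$. Since $\mathcal E(-T)=0$, Gronwall's inequality gives $\mathcal E\le Ch^{K-2}$. For small $h$ this strictly improves the assumption $\mathcal E\le h^{n/2}$. Hence $w$ exists up to time $T$, and
$$\|w\|_{L^\infty}\le Ch^{K-2-n/2}\le C\mu .$$
Together with (16), this proves (5). Uniqueness of smooth solutions follows from the local energy inequality.

At $t=T$ we have $z>R$ on the support of $\chi(\phi)$, so the integral in (5) equals $X\alpha$ there. Since $\lambda\mu=h^3A^4$, (6) follows. ∎

*Proof of Corollary 4.* Evaluate $\psi$ at $(T,y,T)$. By (5), $|e^{-i\lambda\psi}d-1|\le\eta+C\mu<1$ for small $h$. Since $\psi=0$ for $|y|\ge R$, the required argument is
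$$\vartheta=\lambda\psi+\operatorname{Arg}(e^{-i\lambda\psi}d).$$
The last term has modulus at most $\arcsin(\eta+C\mu)\le\frac\pi2(\eta+C\mu)$. Finally, $\psi=-\frac12X\alpha+O(\mu)$. ∎

**Remark 8 (arbitrary smooth envelopes).** In case (I), the Gevrey hypothesis was used only to obtain $[b_0]_k\le C_k$ for each fixed $k$.

Let $\chi\in C_0^\infty(-\delta,\delta)$ be arbitrary. Choose $\zeta\in G_0^{5/4}$ with integral $1$ and vanishing moments of orders $1,\dots,9$. Let $\chi_h$ be the convolution of $\chi$ with $h^{-1/10}\zeta(h^{-1/10}\,\cdot)$. Then $\chi_h=\chi+O(h)$. With $q=3/5$ and $\kappa=7/20$, the first two limits in (11) hold, and
$$[\chi_h(\phi)]_k\le C_k\sum_{j\le J}\big(C\varrho J^{1/4}h^{-1/10}\big)^j\le2C_k .$$
So for every real $\alpha\in C_0^\infty$ and the amplitudes in (I), the wave with envelope $\chi_h$ satisfies (5) and (6), with $\chi$ on the right-hand sides.
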